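\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill $\Box$\medskip}

\begin{document}
\title{A short proof of the vanishing moment criterion for wavelet atoms in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of F\"uhr states that smoothness, decay and sufficiently many vanishing moments make a function an atom for the coorbit spaces of a matrix dilation group, provided that the open dual orbit is strongly temperately embedded. We give a short, self-contained proof. The decay of wavelet coefficients is obtained from two elementary bounds for a single finite difference. The local maximum function needs no separate estimate, because the class of wavelets in question is invariant under the group. The argument yields somewhat more than the original theorem: the Wiener amalgam hypothesis is replaced by plain integrability against a smaller weight, and one vanishing moment is saved.
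\end{abstract}

\noindent{\small {\bf Keywords:} continuous wavelet transform; coorbit spaces; vanishing moments; Wiener amalgam spaces; finite differences}

\noindent{\small {\bf AMS Subject Classification:} 42C15; 42C40; 46E35}

\section{Introduction}\label{sect:intro}

On the real line, a good wavelet can be recognized by three properties: it is smooth, it decays, and it has vanishing moments. Expansions in such a wavelet converge in a whole scale of Besov spaces. In higher dimensions one can dilate by the elements of a matrix group $H$, such as a similitude, diagonal or shearlet group, and the Besov spaces are then replaced by the coorbit spaces of Feichtinger and Gr\"ochenig \cite{FeiGr,Gr}. Their theory singles out a class $\mathcal{B}_{v_0}$ of wavelets for which every sufficiently fine, relatively separated sampling of translations and dilations produces an atomic decomposition. This class is defined by the integrability of a local maximum function of the wavelet transform, which is hard to check directly.

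F\"uhr \cite[Theorem 3.4]{Fu_atom} showed that the three classical properties imply membership in $\mathcal{B}_{v_0}$. The moments have to vanish on the complement of the open dual orbit of $H$, and this orbit has to be {\em strongly temperately embedded}. Under this hypothesis there exist, in particular, compactly supported atoms. The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Earlier work and the idea of the proof}

The wavelet transform of $f$ at a fixed dilation $h$ is essentially the inverse Fourier transform of the product $F(\xi) = \widehat{f}(\xi)\overline{\widehat{\psi}(h^T\xi)}$. The proof in \cite{Fu_atom} has two stages. The first one imports from \cite[Lemma 3.6]{Fu_coorbit} an envelope for each partial derivative of $F$, recording its decay at infinity and at the boundary of the orbit, and integrates by parts. The second one estimates the local maximum function. It treats translations by splitting an integral, and dilations by a lemma on weights together with the assumption that an auxiliary function $\Phi_\ell$ lies in a Wiener amalgam space. Subsequent papers simplified the verification of this assumption and extended it to further groups \cite{FuRT,CuFuOu}. They quote the theorem itself, and we know of no other proof of it.

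We replace the two stages by the following observations.
\begin{enumerate}
\item {\em No envelopes for derivatives are needed.} Shifting $F$ by half a period changes the sign of its Fourier integral, so $F$ may be replaced by a finite difference of order $t$. This difference is small because $F$ has bounded derivatives, and it is also small because $F$ itself is small. The geometric mean of the two bounds, taken before integrating, is the required decay estimate.
\item {\em No separate estimate of the local maximum function is needed.} Moving the argument of a wavelet transform by a group element $u$ amounts to replacing the wavelet $\psi$ by $\pi(u)\psi$. The latter satisfies the same hypotheses as $\psi$, uniformly for $u$ in a compact set. Hence the decay estimate already bounds the local maximum function.
\end{enumerate}

The individual tools are known. The half-period shift is the classical way of bounding Fourier coefficients by a modulus of continuity \cite[Chapter II, \S 4]{Zy}, the geometric mean is in the spirit of the Landau--Kolmogorov inequalities, and the covariance relation behind the second observation is standard in coorbit theory \cite{FeiGr}. Two further steps follow \cite{Fu_coorbit}: Taylor expansion at a nearest point outside the orbit, which we need only for $\widehat{\psi}$ itself, and the construction of compactly supported examples from a polynomial that vanishes outside the orbit. Both are proved below, and no lemma of \cite{Fu_coorbit,Fu_atom} is used.

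\subsection{Outline of the paper}

Section \ref{sect:coorbit} fixes the setting and defines $\mathcal{B}_{v_0}$. Section \ref{sect:main} contains the theorem and its complete proof. Section \ref{sect:examples} illustrates the weakened hypothesis for the similitude groups.

\section{Wavelet transforms and atoms over general dilation groups}\label{sect:coorbit}

We write $|\cdot|$ for the euclidean norm, $\|h\|_\infty$ for the associated operator norm of a matrix $h$, and
\[
\rho(h) = 1+\|h\|_\infty~.
\]
The Fourier transform is $\widehat{f}(\xi) = \int_{\mathbb{R}^d} f(x) e^{-2\pi i\langle x,\xi\rangle}dx$. For $F \in C^t(\mathbb{R}^d)$ we put
\[
|F|_{t,t} = \sup_{\xi\in\mathbb{R}^d,\,|\alpha|\le t} (1+|\xi|)^t\,|\partial^\alpha F(\xi)|~.
\]
The notation $X \preceq Y$ means $X \le CY$, where $C$ may depend on $d$, on the exponents $s,t,\ell$ and on a fixed compact set $U$, but not on the functions and variables involved.

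Let $H < {\rm GL}(d,\mathbb{R})$ be a closed subgroup with left Haar measure $dh$. The group $G = \mathbb{R}^d\rtimes H$ has the product $(x,h)(y,g) = (x+hy,hg)$ and the left Haar measure $|\det h|^{-1}dx\,dh$. Its {\bf quasi-regular representation} on ${\rm L}^2(\mathbb{R}^d)$ is given by $[\pi(x,h)f](y) = |\det h|^{-1/2}f(h^{-1}(y-x))$, that is,
\begin{equation}\label{eqn:pi}
(\pi(x,h)f)^\wedge(\xi) = |\det h|^{1/2}e^{-2\pi i\langle x,\xi\rangle}\widehat{f}(h^T\xi)~.
\end{equation}
The {\bf wavelet transform} $\mathcal{W}_\psi f(z) = \langle f,\pi(z)\psi\rangle$ is a continuous function on $G$. By Plancherel's theorem,
\begin{equation}\label{eqn:W}
\mathcal{W}_\psi f(x,h) = |\det h|^{1/2}\int_{\mathbb{R}^d}\widehat{f}(\xi)\,\overline{\widehat{\psi}(h^T\xi)}\,e^{2\pi i\langle x,\xi\rangle}d\xi~.
\end{equation}

The standing assumption of \cite{Fu_atom} is that $\pi$ is irreducible and square-integrable. By \cite{Fu96,Fu10}, this is equivalent to the existence of an open {\bf dual orbit} $\mathcal{O} = \{h^T\xi_0 : h\in H\}$ of full measure, with compact stabilizers. We only use that $\mathcal{O}$ is an open orbit of full measure. Its complement $\mathcal{O}^c$ is closed, contains $0$, and is invariant under $H^T$.

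A {\bf weight} is a positive, continuous, submultiplicative function on a group.

\begin{definition}
Fix a compact neighborhood $U$ of the identity in $G$. The {\bf local maximum function} of a continuous function $K$ on $G$ is
\[
\mathcal{M}_U K(z) = \sup_{u\in U}|K(zu)|~.
\]
For a weight $v_0$ on $G$, the {\bf Wiener amalgam space} $W(C^0,{\rm L}^1_{v_0})$ consists of the continuous $K$ for which $v_0\cdot\mathcal{M}_UK$ is integrable, and
\[
\mathcal{B}_{v_0} = \{\psi\in{\rm L}^2(\mathbb{R}^d) : \mathcal{W}_\psi\psi\in W(C^0,{\rm L}^1_{v_0})\}~.
\]
\end{definition}

Note that $\mathcal{M}_UK$ is lower semicontinuous, hence measurable. Amalgam spaces on $H$ are defined in the same way.

\section{Statement and proof of the main result}\label{sect:main}

We begin with the notions from \cite{Fu_atom} that enter the statement.

\begin{definition}\label{defn:van_mom}
Let $t\in\mathbb{N}$. A function $f\in{\rm L}^1(\mathbb{R}^d)$ has {\bf vanishing moments in $\mathcal{O}^c$ of order $t$} if $\widehat{f}\in C^t(\mathbb{R}^d)$ and $\partial^\alpha\widehat{f} = 0$ on $\mathcal{O}^c$ for all $|\alpha|<t$. We denote by $\mathcal{V}_t$ the space of all such $f$ with $|\widehat{f}|_{t,t}<\infty$.
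\end{definition}

We will always have $t>d$, so that $\mathcal{V}_t\subset{\rm L}^2(\mathbb{R}^d)$. With $\delta(\xi) = {\rm dist}(\xi,\mathcal{O}^c)$, define for $\xi \in \mathbb{R}^d$, $h \in H$ and $\ell>0$
\[
A(\xi) = \min\left(\frac{\delta(\xi)}{1+\sqrt{|\xi|^2-\delta(\xi)^2}},\frac{1}{1+|\xi|}\right),\qquad
\Phi_\ell(h) = \int_{\mathbb{R}^d}A(\xi)^\ell A(h^T\xi)^\ell d\xi~.
\]

\begin{definition}\label{defn:embed}
Let $s\ge0$, and let $w_0$ be a weight on $H$. The orbit $\mathcal{O}$ is {\bf strongly $(s,w_0)$-temperately embedded with index $\ell$} if $\Phi_\ell\in W(C^0,{\rm L}^1_m)$, where $m(h) = w_0(h)|\det h|^{-1/2}\rho(h)^{2(s+d+1)}$.
\end{definition}

A function is dominated by its local maximum function, and $\rho\ge1$. Hence this property implies
\begin{equation}\label{eqn:hyp}
\int_H\Phi_\ell(h)\,w_0(h)\,|\det h|^{-1/2}\rho(h)^{s+d}\,dh<\infty~,
\end{equation}
which is all that we need.

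\begin{theorem}\label{thm:main}
Let $s \ge 0$ and $\ell>0$, and let $v_0$ and $w_0$ be weights on $G$ and $H$ with $v_0(x,h)\le(1+|x|)^sw_0(h)$. Assume (\ref{eqn:hyp}), as is the case if $\mathcal{O}$ is strongly $(s,w_0)$-temperately embedded with index $\ell$. Then for every integer $t>\ell+s+d$,
\[
\mathcal{V}_t\subset\mathcal{B}_{v_0}~.
\]
Moreover, $\mathcal{V}_t$ contains nonzero functions from $C_c^\infty(\mathbb{R}^d)$.
\end{theorem}

This contains \cite[Theorem 3.4]{Fu_atom}, which assumes strong temperate embeddedness, $t>\ell+s+d+1$, and in addition that the wavelet is of class $C^{\ell+d+1}$.\footnote{The statement there reads $\mathcal{B}_{w_0}$, while its proof concerns $\mathcal{B}_{v_0}$. Both are covered, since $v_0(x,h) = w_0(h)$ is a permitted choice.}

The proof rests on two lemmas. The first one is the only place where the vanishing of moments is converted into an estimate.

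\begin{lemma}\label{lem:taylor}
Every $f\in\mathcal{V}_t$ satisfies $|\widehat{f}(\xi)|\preceq|\widehat{f}|_{t,t}\,A(\xi)^t$ for all $\xi\in\mathbb{R}^d$.
\end{lemma}
\begin{prf}
Let $\delta = \delta(\xi)$. Both terms in the definition of $A(\xi)$ are at least $\min(1,\delta)/(1+|\xi|)$, so it suffices to show
\[
|\widehat{f}(\xi)|\preceq|\widehat{f}|_{t,t}\,\min(1,\delta)^t\,(1+|\xi|)^{-t}~.
\]
For $\delta\ge1$ this holds by definition of the norm. For $\delta<1$, choose $\eta\in\mathcal{O}^c$ with $|\xi-\eta| = \delta$. The Taylor polynomial of $\widehat{f}$ of degree $t-1$ at $\eta$ is zero. Every $\zeta$ on the segment from $\eta$ to $\xi$ has $1+|\zeta|\ge(1+|\xi|)/2$, so the remainder is $\preceq\delta^t\,|\widehat{f}|_{t,t}\,(1+|\xi|)^{-t}$.
\end{prf}

The second lemma is the decay estimate for wavelet coefficients.

\begin{lemma}\label{lem:decay}
Let $t>d$ and $0<\ell<t$. For all $f,\psi\in\mathcal{V}_t$ and $(x,h)\in G$,
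\[
|\mathcal{W}_\psi f(x,h)|\preceq|\widehat{f}|_{t,t}\,|\widehat{\psi}|_{t,t}\,|\det h|^{1/2}\,\Phi_\ell(h)\left(1+\frac{|x|}{\rho(h)}\right)^{\ell-t}.
\]
\end{lemma}
\begin{prf}
We may assume $|\widehat{f}|_{t,t} = |\widehat{\psi}|_{t,t} = 1$ and, by continuity, $x\ne0$. Put
\[
F(\xi) = \widehat{f}(\xi)\overline{\widehat{\psi}(h^T\xi)}~,\qquad\tau = \frac{x}{2|x|^2}~,\qquad
D(\xi) = \sum_{j=0}^t(-1)^j\binom{t}{j}F(\xi+j\tau)~.
\]
Since $\langle x,\tau\rangle = 1/2$, replacing $F$ by $F(\cdot+j\tau)$ multiplies the integral in (\ref{eqn:W}) by $(-1)^j$. Therefore
\begin{equation}\label{eqn:shift}
\mathcal{W}_\psi f(x,h) = 2^{-t}|\det h|^{1/2}\int_{\mathbb{R}^d}D(\xi)\,e^{2\pi i\langle x,\xi\rangle}d\xi~.
\end{equation}

We bound $D$ in two ways. Up to sign, $D$ is the $t$-th difference of $F$ with step $\tau$. Thus $|D|\le2^t\|F\|_\infty\le2^t$, and also
\[
|D|\le\|\langle\tau,\nabla\rangle^tF\|_\infty\preceq(|\tau|+|h^T\tau|)^t\le(\rho(h)/|x|)^t~,
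\]
by the product rule and because the derivatives of $\widehat{f}$ and $\widehat{\psi}$ up to order $t$ are bounded by $1$. Together these give
\begin{equation}\label{eqn:first}
|D(\xi)|\preceq(1+|x|/\rho(h))^{-t}~.
\end{equation}
On the other hand, with $B(\xi) = A(\xi)A(h^T\xi)$, Lemma \ref{lem:taylor} gives $|F|\preceq B^t$, and so
\begin{equation}\label{eqn:second}
|D(\xi)|\preceq\max_{0\le j\le t}B(\xi+j\tau)^t~.
\end{equation}
Raise (\ref{eqn:first}) to the power $1-\ell/t$ and (\ref{eqn:second}) to the power $\ell/t$, and multiply:
\[
|D(\xi)|\preceq(1+|x|/\rho(h))^{\ell-t}\sum_{j=0}^tB(\xi+j\tau)^\ell~.
\]
Each summand has integral $\Phi_\ell(h)$, so the claim follows from (\ref{eqn:shift}).
\end{prf}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Let $\psi\in\mathcal{V}_t$ and $u = (y,g)\in U$. We have $g^T\mathcal{O}^c = \mathcal{O}^c$, and $|y|$, $\|g\|_\infty$, $\|g^{-1}\|_\infty$ are bounded on $U$. Hence differentiating (\ref{eqn:pi}) shows that
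\begin{equation}\label{eqn:invariance}
\pi(u)\psi\in\mathcal{V}_t\qquad\mbox{and}\qquad|(\pi(u)\psi)^\wedge|_{t,t}\preceq|\widehat{\psi}|_{t,t}~,\quad\mbox{uniformly in }u\in U~.
\end{equation}
As $\mathcal{W}_\psi\psi(zu) = \langle\psi,\pi(z)\pi(u)\psi\rangle = \mathcal{W}_{\pi(u)\psi}\psi(z)$, Lemma \ref{lem:decay} yields
\begin{equation}\label{eqn:max}
\mathcal{M}_U(\mathcal{W}_\psi\psi)(x,h)\preceq|\widehat{\psi}|_{t,t}^2\,|\det h|^{1/2}\,\Phi_\ell(h)\,(1+|x|/\rho(h))^{\ell-t}~.
\end{equation}
We integrate this against $v_0$. Using $v_0(x,h)\le w_0(h)\rho(h)^s(1+|x|/\rho(h))^s$ and substituting $x = \rho(h)x'$, we find that $\|\mathcal{M}_U(\mathcal{W}_\psi\psi)\|_{{\rm L}^1_{v_0}}$ is at most a constant times
\[
|\widehat{\psi}|_{t,t}^2\int_{\mathbb{R}^d}(1+|x'|)^{\ell+s-t}dx'\int_H\Phi_\ell(h)\,w_0(h)\,|\det h|^{-1/2}\rho(h)^{s+d}\,dh~.
\]
The first integral is finite because $t>\ell+s+d$, and the second one is (\ref{eqn:hyp}). Thus $\psi\in\mathcal{B}_{v_0}$.

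It remains to exhibit compactly supported elements. Let $\mathfrak{h}$ be the Lie algebra of $H$. The map $h\mapsto h^T\xi_0$ has an image of positive measure, so by Sard's theorem its differential is onto at some $h$. The range of that differential is $\{X^T\xi_1 : X\in\mathfrak{h}\}$, where $\xi_1 = h^T\xi_0$. Hence there are $X_1,\ldots,X_d\in\mathfrak{h}$ for which the polynomial
\[
P(\xi) = \det(X_1^T\xi,\ldots,X_d^T\xi)
\]
is not identically zero. If $P(\xi)\ne0$, then $r\mapsto\exp(r_1X_1+\cdots+r_dX_d)^T\xi$ is a local diffeomorphism at $r=0$. The orbit of $\xi$ then contains an open set, so it meets $\mathcal{O}$, and $\xi\in\mathcal{O}$. In other words, $P = 0$ on $\mathcal{O}^c$.

Now take $0\ne\varphi\in C_c^\infty(\mathbb{R}^d)$ and let $\psi = P(\nabla/2\pi i)^t\varphi\in C_c^\infty(\mathbb{R}^d)$. Then $\widehat{\psi} = P^t\widehat{\varphi}$ is a nonzero Schwartz function, and each of its derivatives of order less than $t$ contains a factor $P$. So $\psi\in\mathcal{V}_t$.
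\hfill$\Box$

\begin{remark}
The side on which the local maximum is taken does not matter. Indeed, $\mathcal{W}_\psi\psi(u'zu) = \mathcal{W}_{\pi(u)\psi}(\pi(u')^{-1}\psi)(z)$, and (\ref{eqn:invariance}) also holds for the compact set $U^{-1}$. Hence (\ref{eqn:max}), and with it the theorem, remains true for the two-sided maximum function $\sup_{u,u'\in U}|\mathcal{W}_\psi\psi(u'zu)|$ used in the theory of coorbit molecules \cite{vVVo}.
\end{remark}

\section{Verifying the integrability condition}\label{sect:examples}

Condition (\ref{eqn:hyp}) holds whenever strong temperate embeddedness does, in particular in all cases where the latter was established in \cite{Fu_atom,FuRT,CuFuOu}. It can also be checked directly, with no local maximum function to compute.

As an example, let $d\ge2$ and $H = \mathbb{R}^+\cdot SO(d)$. Write $h = rS$, so that $dh = \frac{dr}{r}dS$, and assume $w_0(h)\le(r+r^{-1})^\beta$ with $\beta\ge0$. Here $\mathcal{O}^c = \{0\}$ and $A(\xi)\le\min(|\xi|,|\xi|^{-1})$. Consequently $A(\xi)A(h^T\xi)$ is bounded both by $r\min(1,|r\xi|^{-2})$ and by $r^{-1}\min(1,|\xi|^{-2})$. For $\ell>d/2$, integration gives
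\[
\Phi_\ell(h)\preceq\min(r^{\ell-d},r^{-\ell})~,
\]
in agreement with the computation in \cite[Section 4.1]{Fu_atom}. The integral in (\ref{eqn:hyp}) is therefore at most a multiple of
\[
\int_0^1r^{\ell-\beta-3d/2}\,\frac{dr}{r}+\int_1^\infty r^{\beta+s+d/2-\ell}\,\frac{dr}{r}~,
\]
which is finite for $\ell>\beta+\frac{d}{2}+\max(d,s)$. Since $\ell$ need not be an integer, Theorem \ref{thm:main} shows that $\mathcal{V}_t\subset\mathcal{B}_{v_0}$ for all integers
\[
t>\beta+s+\tfrac32d+\max(d,s)~.
\]
For comparison, Theorems 3.4 and 4.3 of \cite{Fu_atom} require $t>\beta+3s+\frac72d+4$. We do not claim that the new bound is optimal.

\begin{thebibliography}{99}

\bibitem{CuFuOu}
B.~Currey, H.~F\"uhr and V.~Oussa,
{\em A classification of continuous wavelet transforms in dimension three},
arXiv:1610.07739.

\bibitem{FeiGr}
H.~G.~Feichtinger and K.~Gr\"ochenig,
{\em Banach spaces related to integrable group representations and their atomic decompositions, I},
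J. Funct. Anal. {\bf 86} (1989), 307--340.

\bibitem{Fu96}
H.~F\"uhr,
{\em Wavelet frames and admissibility in higher dimensions},
J. Math. Phys. {\bf 37} (1996), 6353--6366.

\bibitem{Fu10}
H.~F\"uhr,
{\em Generalized Calder\'on conditions and regular orbit spaces},
Colloq. Math. {\bf 120} (2010), 103--126.

\bibitem{Fu_coorbit}
H.~F\"uhr,
{\em Coorbit spaces and wavelet coefficient decay over general dilation groups},
Trans. Amer. Math. Soc. {\bf 367} (2015), 7373--7401; arXiv:1208.2196.

\bibitem{Fu_atom}
H.~F\"uhr,
{\em Vanishing moment conditions for wavelet atoms in higher dimensions},
Adv. Comput. Math. {\bf 42} (2016), 127--153. Statements and numbering refer to arXiv:1303.3135.

\bibitem{FuRT}
H.~F\"uhr and R.~Raisi Tousi,
{\em Simplified vanishing moment criteria for wavelets over general dilation groups, with applications to abelian and shearlet dilation groups},
arXiv:1407.0824.

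\bibitem{Gr}
K.~Gr\"ochenig,
{\em Describing functions: atomic decompositions versus frames},
Monatsh. Math. {\bf 112} (1991), 1--42.

\bibitem{vVVo}
J.~T.~van Velthoven and F.~Voigtlaender,
{\em Coorbit spaces associated to quasi-Banach function spaces and their molecular decomposition},
arXiv:2203.07959.

\bibitem{Zy}
A.~Zygmund,
{\em Trigonometric Series}, Vol.~I, 2nd ed.,
Cambridge University Press, 1959.

\end{thebibliography}
\end{document}
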